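\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,bbm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[all]{xy}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\fb}{\mathbf{FB}}
\newcommand{\finj}{\mathbf{FI}}
\newcommand{\fin}{\mathbf{FA}}
\newcommand{\cat}{\mathsf{Cat}\,}
\newcommand{\opd}{\mathscr{O}}
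\newcommand{\ppd}{\mathscr{P}}
\newcommand{\uppd}{\mathscr{P}^{\mathrm u}}
\newcommand{\ucom}{\mathfrak{Com}^{\mathrm u}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ho}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\BAR}{\mathsf{Bar}}
\newcommand{\vk}{{}^\vee\!K}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dgmod}{\text{-}\mathbf{dgMod}}

\title[Relative Koszul duality for arbitrary operads]{Relative Koszul duality for the PROP of an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Koszul duality; operad; PROP; DG category; contramodule}

\begin{document}

\begin{abstract}
Powell associated two DG categories to the PROP of a unital operad whose reduced part is binary quadratic. In characteristic zero, when the reduced part is Koszul, he showed that their homotopy categories of locally bounded modules are equivalent.

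We extend this duality to DG operads over any commutative ring and to unbounded complexes, with no restriction in arities zero and one and no Koszul hypothesis. In this generality it relates comodules and contramodules. We give necessary and sufficient finiteness conditions for these to be replaced by modules over two DG categories, which are then Koszul dual to each other.

For Powell's quadratic models, we prove that his adjunction is a derived equivalence if and only if the reduced part is Koszul. We also show that his two DG categories are always strict quadratic duals of each other.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of validity of the relative Koszul duality for PROPs established by Powell \cite{Pow}. Throughout, $\kk$ is a commutative ring and $\cat\opd$ is the linear category underlying the PROP of an operad $\opd$.

We begin by recalling Powell's result. Let $\uppd$ be an operad in $\kk$-modules with $\uppd(0)=\uppd(1)=\kk$, and let $\ppd$ be its part in positive arities. Write $\fb$ and $\finj$ for finite sets with bijections and with injections respectively. There is a square of inclusions
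\[
\xymatrix{\kk\fb\ar[r]\ar[d]&\kk\finj\ar[d]\\ \cat\ppd\ar[r]&\cat\uppd,}
\]
and composition identifies $\cat\uppd$ with $\kk\finj\otimes_{\kk\fb}\cat\ppd$. Positselski's theory \cite{Pos2} allows either factor to be dualized. This gives DG categories
\[
Q_-:=(\mathsf{gr}^G\cat\uppd)^\perp\cong\cat\ppd\otimes_{\kk\fb}\kk\finj^\perp,
\qquad
Q_+:=(\mathsf{gr}^F\cat\uppd)^\perp\cong(\cat\ppd)^\perp\otimes_{\kk\fb}\kk\finj,
\]
the second being defined when $\ppd$ is finitely generated and binary quadratic. It also gives adjunctions
\begin{equation}\label{eq:adj}
Q_-\dgmod\ \rightleftarrows\ \cat\uppd\dgmod\ \rightleftarrows\ Q_+\dgmod .
\end{equation}
Suppose that $\kk$ is a field of characteristic zero and that $\ppd$ is Koszul. Then \cite[Theorems 1--3]{Pow} state that these adjunctions induce equivalences between the homotopy categories of \emph{locally bounded} modules, meaning those which are bounded in each arity. Powell also proposes, as a heuristic, that $Q_-$ and $Q_+$ be regarded as Koszul dual.

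Our first result removes all of these hypotheses. Call a DG operad $\opd$ \emph{projective} if $\opd(0)$ is K-projective over $\kk$ and each $\opd(n)$, $n\geq2$, is K-projective as a left $\opd(1)$-module. This is no restriction up to homotopy, since every DG operad has a projective replacement (Proposition \ref{prop:replace}). Over a field it is automatic when $\opd(1)=\kk$. In Section \ref{sect:contra} we define DG comodules and DG contramodules attached to the two factors of $\cat\opd$. Below, $\D$ is the unbounded derived category and $\Ho$ denotes localization at the quasi-isomorphisms.

\begin{THM}\label{THM:all}
(Theorems \ref{thm:contra} and \ref{thm:co}, with Proposition \ref{prop:operad}.)
For every projective DG operad $\opd$ over any commutative ring, the relative bar constructions give equivalences
\[
\Ho(\mathsf{Comod})\ \simeq\ \D(\cat\opd)\ \simeq\ \Ho(\mathsf{Contra}).
\]
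\end{THM}

The bar constructions also yield DG categories $E_-$ and $E_+$, which take the place of $Q_-$ and $Q_+$, together with functors
\[
\D(E_-)\xleftarrow{\ \Psi\ }\D(\cat\opd)\xrightarrow{\ \Phi\ }\D(E_+).
\]
The next result says exactly when the duality can be expressed in terms of modules.

\begin{THM}\label{THM:modules}
(Theorems \ref{thm:modules} and \ref{thm:dual}, with Proposition \ref{prop:operad}.)
Let $\opd$ be a projective DG operad.
\begin{enumerate}
\item $\Psi$ is an equivalence if and only if $\opd(0)$ is perfect over $\kk$.
\item $\Phi$ is an equivalence if and only if $\opd(n)$ is a perfect $\opd(1)$-module for all $n\geq2$.
\item If both conditions hold, then $E_-$ and $E_+$ are Koszul dual: each is the derived endomorphism category of the trivial modules over the other. The equivalence $\Phi\Psi^{-1}$ is the associated Koszul duality functor.
\end{enumerate}
\end{THM}

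For Powell's own DG categories, the characteristic and boundedness hypotheses turn out to be superfluous, whereas the Koszul hypothesis is necessary.

\begin{THM}\label{THM:quadratic}
(Theorems \ref{thm:minus}, \ref{thm:plus} and \ref{thm:noequiv}.)
Let $\kk$ be any commutative ring and let $\uppd$ be as above.
\begin{enumerate}
\item The first adjunction in \eqref{eq:adj} induces an equivalence $\D(Q_-)\simeq\D(\cat\uppd)$.
\item Suppose that $\ppd$ is binary quadratic, with finitely generated projective components. Then the composite adjunction induces an equivalence $\D(Q_-)\simeq\D(Q_+)$ if and only if $\ppd$ is Koszul.
\item Suppose, in addition, that $\kk$ is a field and that $\ppd$ is not Koszul. Then no exact equivalence $\D(Q_-)\to\D(Q_+)$ sends the trivial module $\kk\fb(n,-)$ to the free module $Q_+(n,-)$ for every $n$.
\end{enumerate}
\end{THM}

Finally, Powell's heuristic is literally true, already before passing to homotopy.

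\begin{THM}\label{THM:strict}
(Theorem \ref{thm:strict}.)
Let $\ppd$ be as in Theorem \ref{THM:quadratic}(2), Koszul or not. Then $Q_-$ and $Q_+$ are homogeneous quadratic DG categories over $\kk\fb$, and $Q_+\cong(Q_-)^\perp$. The composite adjunction in \eqref{eq:adj} is induced by the dual Koszul complex of this pair.
\end{THM}

We do not decide whether, for non-Koszul $\ppd$, the categories $\D(Q_-)$ and $\D(Q_+)$ could be equivalent through a functor that does not send trivial modules to free ones.

Several ideas used here come from earlier work. The bar--cobar adjunctions for comodules and contramodules are due to Positselski, over a field \cite{Pos1} and in the relative quadratic setting \cite{Pos2}. In our situation the arity filtration makes derived categories of the second kind unnecessary. The passage to modules uses Keller's Morita theory \cite{Kel}. Triangular DG categories are a variant of linear Reedy categories \cite{DS}. The duality between their standard and costandard modules is modelled on that for exceptional collections \cite{Bon} and for quasi-hereditary algebras \cite{DM,KKO,BK}. Koszul duality for modules over augmented categories, including those of reduced operads, is developed by Malin and Taggart \cite{MT}; note that $\cat\opd$ is in general not augmented. For $\finj$, Koszul duality in characteristic zero is due to Sam and Snowden \cite{SS}, and the Koszul resolution over any ring appears in \cite{CE,GL}. For Koszul operads over a ring we follow Fresse \cite{Fre}. The analogue of Theorem \ref{THM:quadratic}(2) for $\cat\ppd$ alone, in characteristic zero and for locally bounded modules, is in \cite[\S16]{Pow}.

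\medskip
{\bf Organization of the paper.} Part \ref{part:one} treats DG categories with a triangular decomposition and makes no reference to operads. Part \ref{part:two} applies this to PROPs, compares the outcome with the quadratic models, and ends with examples.

\part{The general theory}\label{part:one}

\section{Triangular DG categories}

This section fixes conventions and introduces the framework.

\subsection{Recollections}
Complexes are cohomologically graded and may be unbounded; the Koszul sign rule applies. Every DG category $S$ has object set $\mathbb N$, whose elements we call arities. We view $S$ as an algebra with idempotents $1_n$, so that $S(m,n)=1_nS1_m$. Modules are left modules unless otherwise specified, and $M(n):=1_nM$. The symbol $\Hom$ denotes graded maps. For a bimodule $Y$, we write $\Hom_S(Y,M)$ for the module $n\mapsto\Hom_S(Y1_n,M)$.

A DG module $P$ is \emph{K-projective} if $\Hom_S(P,-)$ preserves quasi-isomorphisms; then so does $-\otimes_SP$. It is \emph{perfect} if it is compact in $\D(S)$. A perfect K-projective module is a homotopy retract of a finite cell module. If a set of perfect modules generates $\D(S)$, then every perfect module lies in the thick subcategory which that set generates \cite[\S5]{Kel}.

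\begin{lem}\label{lem:morita}
Let $Y$ be a DG $(S,E)$-bimodule such that each $Y1_n$ is K-projective over $S$. The following are equivalent:
\begin{enumerate}
\item[(a)] the $Y1_n$ are perfect and generate $\D(S)$, and the action map $E\to\Hom_S(Y,Y)$ is a quasi-isomorphism;
\item[(b)] $\Hom_S(Y,-):\D(S)\to\D(E)$ is an equivalence;
\item[(c)] $-\otimes_SY:\D(S\op)\to\D(E\op)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The equivalence of (a) and (b) is Keller's theorem \cite[\S6.1]{Kel}. Suppose that the $Y1_n$ are perfect, and put $Y^\vee=\Hom_S(Y,S)$. Then $-\otimes_SY\simeq\Hom_{S\op}(Y^\vee,-)$. Duality is an anti-equivalence between perfect left and right modules, so (a) holds for $Y$ if and only if it holds for $Y^\vee$, that is, if and only if (c) holds.

It remains to see that (c) forces $Y1_n$ to be perfect. Choose a perfect K-projective right module $L$ with $L\otimes_SY\simeq1_nE$, and let $u\in H^0(L\otimes_SY1_n)$ correspond to $1_n$. For every right module $M$, the map $H^*\Hom_{S\op}(L,M)\to H^*(M\otimes_SY1_n)$, $f\mapsto(f\otimes1)u$, is bijective. Taking $M=1_mS$ for each $m$ shows that $u$ gives a quasi-isomorphism $L^\vee\to Y1_n$.
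\end{proof}

\begin{rem}\label{rem:trivial}
Suppose that $E(m,n)=0$ for all $m<n$, or for all $m>n$. Then $E$ projects onto its diagonal $B=\bigoplus_nE(n,n)$, and the $E$-modules obtained by restriction are called \emph{trivial}. A DG $E$-module $M$ with cohomology concentrated in arity $n$ is isomorphic in $\D(E)$ to the trivial module $M(n)$. Indeed, one of $M_{\leq n}$ and $M_{\geq n}$ is a submodule, and it has $M(n)$ as a quotient.
\end{rem}

\subsection{The framework}

\begin{defn}
A \emph{triangular DG category} is a DG category $A$ with DG subcategories $R$ and $C$, containing all the objects, such that:
\begin{enumerate}
\item $R(m,n)=0$ for $m>n$, $C(m,n)=0$ for $m<n$, and $R(n,n)=C(n,n)=:B_n$;
\item writing $B=\bigoplus_nB_n$, composition is an isomorphism $R\otimes_BC\to A$.
\end{enumerate}
\end{defn}

Write $R=B\oplus\overline R$ and $C=B\oplus\overline C$. The \emph{standard bimodules} are
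\[
\Delta:=A\otimes_CB\cong R,\qquad\nabla:=B\otimes_RA\cong C,
\]
and we put $\Delta_n:=\Delta1_n$.

\begin{hyp}
The following conditions will be imposed when stated.
\begin{itemize}
\item[(P$_+$)] Each $C(n,m)$ is K-projective as a left $B_m$-module.
\item[(P$_-$)] Each $R(m,n)$ is K-projective as a right $B_m$-module.
\item[(F$_\pm$)] Condition (P$_\pm$) holds and the modules in question are perfect.
\end{itemize}
\end{hyp}

The opposite $A\op$ is triangular, with $C\op$ and $R\op$ in the roles of $R$ and $C$. Passing to it exchanges the signs $+$ and $-$.

\begin{lem}\label{lem:filt}
The module $A1_n$ has a finite filtration by DG $A$-submodules, split as a filtration of graded $R$-modules, with subquotients $\Delta_m\otimes_{B_m}C(n,m)$ for $0\leq m\leq n$. The last quotient is $\Delta_n$.
\end{lem}

\begin{proof}
Filter $C1_n$ by the $C$-submodules $\bigoplus_{j\leq m}C(n,j)$. This filtration is split over $B$. Now apply $A\otimes_C-\cong R\otimes_B-$.
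\end{proof}

\section{Contramodules and comodules}\label{sect:contra}

Here we prove the two equivalences that require no finiteness. The objects involved are defined by means of differentials on coinduced and induced modules.

\subsection{Contramodules}
For a graded $R$-module $N$, let $GN:=\Hom_R(A,N)$ be the coinduced graded $A$-module. Evaluation at the identities is an $R$-linear surjection $\ev:GN\to N$, with kernel $JN:=\Hom_R(A/R,N)$.

\begin{defn}
A \emph{DG contramodule} is a graded $R$-module $N$ together with a differential $D$ on $GN$ making it a DG $A$-module. A morphism is an $R$-linear map $f$ of degree zero such that $Gf$ is a chain map. The \emph{underlying complex} of $N$ is the DG $B$-module
\[
|N|:=\Hom_A(\Delta,GN),
\]
which is $N$ as a graded $B$-module. A morphism $f$ is a \emph{quasi-isomorphism} if $|f|$ is one. The category of DG contramodules is denoted $\mathsf{Contra}$.
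\end{defn}

The map $\kappa:=\ev\circ D|_{JN}:JN\to N$ is $R$-linear of degree one. It is a contraaction of the tensor coring $T_R(A/R[1])$, which explains the name.

An $A$-linear map $\theta:GN\to GN'$ has the form $Gg$ precisely when $\ev\circ\theta$ vanishes on $JN$. Hence, for a homogeneous $R$-linear map $f:N\to N'$, the commutator $[D,Gf]$ has this form precisely when
\begin{equation}\label{eq:kappa}
\kappa\circ Jf=(-1)^{|f|}f\circ\kappa .
\end{equation}
The maps satisfying \eqref{eq:kappa} therefore form a subcomplex $\Mor(N,N')$ of $\Hom_A(GN,GN')$. This gives $\mathsf{Contra}$ a DG enrichment, for which $G$ and $|-|$ are DG functors.

\begin{nota}
Let
\[
\mathbb P:=\bigoplus_{k\geq0}A\otimes_R(A/R[1])^{\otimes_Rk}\otimes_RA
\]
be the normalized bar complex of $A$ relative to $R$. The augmentation $\mathbb P\to A$ is a map of DG bimodules. It is a homotopy equivalence of left DG $A$-modules, by the usual extra degeneracy. For a DG $A$-module $M$, put
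\[
\cC^kM:=\Hom_R\big((A/R[1])^{\otimes_Rk},M\big),\qquad\cC M:=\bigoplus_k\cC^kM .
\]
\end{nota}

We have $(A/R)^{\otimes_Rk}\cong R\otimes_B\overline C{}^{\otimes_Bk}$, so $\cC^kM(n)=0$ for $k>n$. As graded modules, $G\cC M=\Hom_A(\mathbb P,M)$. Thus $\cC M$ is a DG contramodule, and the augmentation gives a natural quasi-isomorphism of DG $A$-modules $\eta:M\to G\cC M$.

\begin{prop}\label{prop:adj}
The map $\Mor(\cC M,N)\to\Hom_A(M,GN)$, $f\mapsto Gf\circ\eta$, is an isomorphism of complexes.
\end{prop}

\begin{proof}
An element $\phi$ of $J\cC M$ is an $A$-linear map $\mathbb P\to M$ that vanishes on all the elements $a_0[a_1|\cdots|a_k]1$. In the differential of such an element, only the last face fails to end in $1$. Hence
\[
(\kappa\phi)[a_1|\cdots|a_k]=\pm\,\phi\big(1[a_1|\cdots|a_{k-1}]a_k\big).
\]
So $\kappa$ maps $J\cC^{k-1}M$ isomorphically onto $\cC^kM$ for each $k\geq1$. By recursion on $k$, every $R$-linear map $M=\cC^0M\to N$ has a unique extension to $\cC M$ satisfying \eqref{eq:kappa}. Since $\ev\circ\eta$ is the inclusion of $\cC^0M$, and $\Hom_R(M,N)=\Hom_A(M,GN)$, the map in the statement is bijective. It is a chain map because $\eta$ is one.
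\end{proof}

\begin{thm}\label{thm:contra}
Assume {\rm(P$_+$)}. The adjoint functors $\cC$ and $G$ preserve and reflect quasi-isomorphisms, and the unit and counit are quasi-isomorphisms. Hence $\D(A)\simeq\Ho(\mathsf{Contra})$.
\end{thm}

\begin{proof}
Apply $\Hom_A(-,GN)=\Hom_R(-,N)$ to the filtration of Lemma \ref{lem:filt}. This gives a natural finite filtration of the complex $GN(n)$, with subquotients
\[
\Hom_{B_m}\big(C(n,m),|N|(m)\big),\qquad0\leq m\leq n .
\]
The term $m=n$ is $|N|(n)$. By (P$_+$) and induction on $n$, a morphism $f$ is a quasi-isomorphism if and only if $Gf$ is one. The unit $\eta$ is a quasi-isomorphism, so the corresponding statement for $\cC$ follows. Finally, the counit $\varepsilon$ satisfies $G\varepsilon\circ\eta_{GN}=\mathrm{id}$, so it too is a quasi-isomorphism.
\end{proof}

\subsection{Comodules}
For a graded $C$-module $N$, put $FN:=A\otimes_CN$.

\begin{defn}
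A \emph{DG comodule} is a graded $C$-module $N$ together with a differential $D$ on $FN$ making it a DG $A$-module. Morphisms are the $C$-linear maps $f$ of degree zero for which $Ff$ is a chain map. Quasi-isomorphisms are defined using the underlying complex $|N|:=\nabla\otimes_AFN$. This category is denoted $\mathsf{Comod}$.
\end{defn}

Let $\mathbb P'$ be the normalized bar complex of $A$ relative to $C$. For a DG $A$-module $M$, put $\cB^kM:=(A/C[1])^{\otimes_Ck}\otimes_CM$ and $\cB M:=\bigoplus_k\cB^kM$. This sum is finite in each arity. Since $F\cB M=\mathbb P'\otimes_AM$, the graded module $\cB M$ is a DG comodule.

\begin{thm}\label{thm:co}
The functor $F$ is left adjoint to $\cB$. Under {\rm(P$_-$)}, this adjunction induces an equivalence $\Ho(\mathsf{Comod})\simeq\D(A)$.
\end{thm}

\begin{proof}
Define the coaction $\rho$ to be the composite $N\subset FN\xrightarrow{D}FN\to(A/C)\otimes_CN$. For $C$-linear $f$, the commutator $[D,Ff]$ has the form $Fg$ precisely when $f$ commutes with $\rho$ in the graded sense. Such maps form a subcomplex $\Mor(N,N')$ of $\Hom_A(FN,FN')$.

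On $\cB M$, the map $\rho$ is given by the first face. It kills $\cB^0M$ and maps $\cB^kM$ isomorphically onto $(A/C)\otimes_C\cB^{k-1}M$ for $k\geq 1$. So each $C$-linear map $N\to M$ lifts uniquely to an element of $\Mor(N,\cB M)$. This gives an isomorphism of complexes $\Mor(N,\cB M)\cong\Hom_A(FN,M)$.

The counit $\mathbb P'\otimes_AM\to M$ is a quasi-isomorphism. Lemma \ref{lem:filt}, applied to $A\op$, filters $FN(n)$ with subquotients $R(m,n)\otimes_{B_m}|N|(m)$ for $m\leq n$. Thus $F$ preserves and reflects quasi-isomorphisms, and we conclude as in Theorem \ref{thm:contra}.
\end{proof}

\section{The DG categories $E_+$ and $E_-$}

We now pass from contramodules and comodules to modules, and identify the obstruction to doing so.

\subsection{Construction}
By Proposition \ref{prop:adj}, there is a natural isomorphism $\Mor(\cC\Delta_m,N)\cong|N|(m)$.

\begin{defn}
Let $E_+$ be the DG category with $E_+(n,m):=\Mor(\cC\Delta_m,\cC\Delta_n)$, opposite to the full DG subcategory of $\mathsf{Contra}$ on the objects $\cC\Delta_n$.
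\end{defn}

Thus $|N|$ is naturally a DG $E_+$-module, and $E_+1_n=|\cC\Delta_n|$. Put $\BAR\,C:=\bigoplus_k(\overline C[1])^{\otimes_Bk}$, with its bar differential. As a graded bimodule,
\begin{equation}\label{eq:Eplus}
E_+=\Hom_B(\BAR\,C,R).
\end{equation}
The differential is twisted by the action of $\overline C$ on $R\cong\Delta$. In particular, $E_+(n,m)=0$ for $n>m$, and the diagonal of $E_+$ is $B$.

Put $Y:=\mathbb P\otimes_A\Delta$. Let $\BAR(C,C,B)=C\otimes_B\BAR\,C$ be the one-sided bar complex, whose augmentation to $B$ is a homotopy equivalence of DG $B$-bimodules. The inclusion of pairs $(C,B)\subset(A,R)$ induces an isomorphism $A\otimes_C\BAR(C,C,B)\cong Y$. Hence the augmentations give quasi-isomorphisms
\begin{equation}\label{eq:orth}
Y\to\Delta,\qquad\nabla\otimes_AY\cong\BAR(C,C,B)\to B .
\end{equation}
Under (P$_+$), the finite filtration by bar length shows that $Y1_n$ is K-projective.

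We have $|\cC M|=\Hom_A(Y,M)$, and $E_+$ acts on this naturally in $M$. By the DG Yoneda lemma, the action comes from a DG $(A,E_+)$-bimodule structure on $Y$. The composite
\[
E_+\to\Hom_A(Y,Y)\to\Hom_A(Y,\Delta)=E_+
\]
is the identity. So, under (P$_+$), the action map $E_+\to\Hom_A(Y,Y)$ is a quasi-isomorphism.

\begin{nota}
Let $E_-$ be the opposite of the DG category $E_+$ formed from $A\op$. Let $X=\nabla\otimes_A\mathbb P'$ be the corresponding $(E_-,A)$-bimodule, which resolves $\nabla$. Under (P$_+$) and (P$_-$) respectively, define
\[
\Phi:=\Hom_A(Y,-)=|\cC-|:\D(A)\to\D(E_+),\qquad\Psi:=X\otimes_A-=|\cB-|:\D(A)\to\D(E_-).
\]
\end{nota}

\subsection{The finiteness criterion}

\begin{thm}\label{thm:modules}
Under {\rm(P$_+$)}, the functor $\Phi$ is an equivalence if and only if {\rm(F$_+$)} holds. Under {\rm(P$_-$)}, the functor $\Psi$ is an equivalence if and only if {\rm(F$_-$)} holds.
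\end{thm}

\begin{proof}
By Theorem \ref{thm:contra}, $\Phi M=0$ implies $M=0$, so the $\Delta_n$ generate $\D(A)$. By Lemma \ref{lem:morita}, $\Phi$ is therefore an equivalence if and only if all the $\Delta_n$ are perfect.

If (F$_+$) holds, then $\Delta_m\otimes_{B_m}C(n,m)$ lies in the thick subcategory generated by $\Delta_m$. Lemma \ref{lem:filt} and induction on $n$ show that $\Delta_n$ is perfect.

Conversely, suppose that all the $\Delta_m$ are perfect. Since they generate, $A1_n$ lies in the thick subcategory that they span. The functor $\nabla\otimes^{\mathbf L}_A-:\D(A)\to\D(B)$ sends $\Delta_m$ to $B1_m$, by \eqref{eq:orth}, and it sends $A1_n$ to $C1_n$. So $C1_n$ is perfect over $B$, which gives (F$_+$).

For $\Psi$, apply this to $A\op$ and use condition (c) of Lemma \ref{lem:morita}.
\end{proof}

\subsection{Koszul duality}

\begin{thm}\label{thm:dual}
Assume {\rm(P$_+$)} and {\rm(P$_-$)}, and consider the DG $(E_-,E_+)$-bimodule $Z:=X\otimes_AY$.
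\begin{enumerate}
\item Both as a left $E_-$-module and as a right $E_+$-module, $Z$ is quasi-isomorphic to the trivial module $B$.
\item Under {\rm(F$_-$)}, the action induces quasi-isomorphisms $E_+(n,m)\to\RHom_{E_-}(Z1_m,Z1_n)$.
\item Under {\rm(F$_+$)}, the action induces quasi-isomorphisms $E_-(n,m)\to\RHom_{E_+\op}(1_nZ,1_mZ)$.
\item If both hold, then $\Phi\Psi^{-1}\cong\RHom_{E_-}(Z,-)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $Y1_n$ is K-projective, \eqref{eq:orth} gives quasi-isomorphisms of DG $B$-bimodules $Z\to\nabla\otimes_AY\to B$. Remark \ref{rem:trivial} then yields (1).

Under (F$_-$), the functor $\Psi$ is fully faithful and sends $Y1_n$ to $Z1_n$. So the natural $E_+$-linear map $\Hom_A(Y,M)\to\RHom_{E_-}(Z,\Psi M)$ is a quasi-isomorphism for all $M$. This gives (4), and taking $M=Y1_n$ gives (2). Statement (3) is (2) for $A\op$.
\end{proof}

\part{Application to PROPs}\label{part:two}

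\section{The PROP of a DG operad}

This section checks that Part \ref{part:one} applies to every DG operad, thereby proving Theorems \ref{THM:all} and \ref{THM:modules}. Write $\mathbf n=\{1,\dots,n\}$, so that
\[
\cat\opd(m,n)=\bigoplus_{f:\mathbf m\to\mathbf n}\ \bigotimes_{i\in\mathbf n}\opd(f^{-1}(i)).
\]
Let $B$, $R$ and $C$ be the DG subcategories given by the summands with $f$ bijective, injective and surjective respectively. Call a surjection \emph{ordered} if the minima of its fibres are increasing.

\begin{prop}\label{prop:operad}
The DG category $A=\cat\opd$ is triangular. If $\opd(0)$ is K-projective over $\kk$, then {\rm(P$_-$)} holds, and {\rm(F$_-$)} holds if and only if $\opd(0)$ is perfect. If the $\opd(n)$, $n\geq2$, are K-projective over $\opd(1)$, then {\rm(P$_+$)} holds, and {\rm(F$_+$)} holds if and only if they are all perfect.
\end{prop}

\begin{proof}
We have $B_m=\opd(1)^{\otimes m}\rtimes\sym_m$. There are isomorphisms, of right and of left $B_m$-modules respectively,
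\begin{align*}
R(m,n)&\cong\bigoplus_{S\subset\mathbf n,\ |S|=m}\opd(0)^{\otimes(\mathbf n\setminus S)}\otimes B_m,\\
C(n,m)&\cong B_m\otimes_{\opd(1)^{\otimes m}}\bigoplus_{f\text{ ordered}}\ \bigotimes_{i\in\mathbf m}\opd(f^{-1}(i)).
\end{align*}
By the first, $R\otimes_BC\cong A$ is the decomposition of $A$ according to the image $S$ of the indexing map. The class of K-projective modules is closed under external tensor products, induction and finite sums, and so is the class of perfect K-projective modules. This proves that the stated conditions suffice. They are necessary because $R(0,1)=\opd(0)$ and $C(n,1)=\opd(n)$ for $n\geq 1$.
\end{proof}

\begin{prop}\label{prop:replace}
Every DG operad $\opd$ receives a quasi-isomorphism from a projective DG operad $\opd'$. If each $\opd(n)$ is K-flat over $\kk$, as is automatic over a field, then $\D(\cat\opd')\simeq\D(\cat\opd)$.
\end{prop}

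\begin{proof}
Starting from the unit operad, attach free orbits of generators so as to create and kill cohomology classes. This gives a quasi-isomorphism $\opd'\to\opd$, where $\opd'$ is free as a graded operad on a well-ordered set of generators, and the differential of each generator involves only earlier ones.

The module $\opd'(n)$ has a basis of planar trees with labelled leaves and with vertices decorated by generators. The differential strictly lowers the multiset of decorations, for the well-founded multiset order. So $\opd'(n)$ is semi-free over $\kk$. For $n\geq2$, each tree is uniquely a composite $u\circ T$, where $u$ has one leaf and the root vertex of $T$ has leaves above at least two of its inputs. The trees $T$ form a basis over $\opd'(1)$, and the same order shows that $\opd'(n)$ is semi-free over $\opd'(1)$. Thus $\opd'$ is projective.

In the K-flat case, the formula for $\cat\opd$ shows that $\cat\opd'\to\cat\opd$ is a quasi-isomorphism.
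\end{proof}

\section{The quadratic models}\label{sect:quad}

We now compare $E_\pm$ with $Q_\pm$. For the rest of the paper, unless stated otherwise, $A=\cat\uppd$ as in the Introduction. Thus $B=\kk\fb$, $R=\kk\finj$ and $C=\cat\ppd$. Condition (F$_-$) always holds. Whenever $Q_+$ is mentioned, we assume the following, which implies (F$_+$).

\begin{hyp}\label{hyp:Q}
The operad $\ppd$ is binary quadratic and each $\ppd(n)$ is a finitely generated projective $\kk$-module.
\end{hyp}

\subsection{Recollections}
The \emph{weight} of a morphism is the absolute value of the change in arity. The categories $C$ and $R$ are quadratic over $B$, generated by their weight one parts $W$ and $U$. Let $C^\perp$ be the left quadratic dual of $C$, generated by $W^\vee=\Hom_B(W,B)$. Let $R^\perp$ be the right quadratic dual of $R$, generated by $U^\vee=\Hom_{B\op}(U,B)$. Both $W^\vee$ and $U^\vee$ are placed in cohomological degree one. Write the canonical elements as
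\[
e=\sum_iw^i\otimes w_i\in W^\vee\otimes_BW,\qquad\mathfrak e=\sum_ju_j\otimes u^j\in U\otimes_BU^\vee .
\]

We use the following facts from \cite[\S\S4--8]{Pow}, which are based on \cite{Pos2}. They are established there for unital rings over an arbitrary base ring. They apply here on restricting to the objects $\leq n$ and letting $n$ grow.

\begin{itemize}
\item[(Q1)] $Q_+$ is a DG category containing $C^\perp$ and $R$ as graded subcategories. Composition is an isomorphism $C^\perp\otimes_BR\cong Q_+$, and $d$ vanishes on $C^\perp$.
\item[(Q2)] $K^\vee=Q_+\otimes_RA$ is a DG $(Q_+,A)$-bimodule, with
$d(x\otimes a)=dx\otimes a+(-1)^{|x|}\sum_ixw^i\otimes w_ia$.
\item[(Q3)] Symmetrically, $Q_-\cong C\otimes_BR^\perp$, with $d$ vanishing on $R^\perp$. The object $\vk=A\otimes_CQ_-$ is a DG $(A,Q_-)$-bimodule, with
$d(a\otimes y)=a\otimes dy+\sum_jau_j\otimes u^jy$.
\end{itemize}
The left adjoints in \eqref{eq:adj} are $\vk\otimes_{Q_-}-$ and $K^\vee\otimes_A-$. Note that (Q3) amounts to (Q1) and (Q2) for $A\op$.

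\subsection{The comparison functor}
Put $\Omega:=\Hom_B(\BAR\,C,B)$. The complex $\Omega(m,t)$ lies in degrees at most $t-m$. In the top degree it is dual to $W^{\otimes(t-m)}$, and the coboundaries there are the relations of $C^\perp$. Let $p:\Omega\to C^\perp$ be the resulting projection onto the top cohomology.

\begin{prop}\label{prop:pi}
There is a DG functor $\pi:E_+\to Q_+$, equal to the identity on $B$, with the following properties.
\begin{enumerate}
\item The functor $\Hom_{Q_+}(K^\vee,-)$ preserves quasi-isomorphisms, and $\Phi\circ\Hom_{Q_+}(K^\vee,-)\simeq\pi^*$.
\item The map $\pi(n,t)$ respects finite filtrations, and on the subquotients it is, up to signs,
\[
p(m,t)\otimes1:\ \Omega(m,t)\otimes_{B_m}R(n,m)\longrightarrow C^\perp(m,t)\otimes_{B_m}R(n,m),\qquad n\leq m\leq t .
\]
\end{enumerate}
Consequently $\Hom_{Q_+}(K^\vee,-):\D(Q_+)\to\D(A)$ is an equivalence if and only if $\pi$ is a quasi-isomorphism. The same statements hold for $A\op$, $Q_-\op$ and $\vk$, without Hypothesis \ref{hyp:Q}.
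\end{prop}

\begin{proof}
Let $N$ be a DG $Q_+$-module. Then $\Hom_{Q_+}(K^\vee,N)=\Hom_R(A,N)=GN$, with differential
\[
(D\phi)(a)=d\phi(a)-\sum_iw^i\phi(w_ia).
\]
So $N$ is a DG contramodule. Its underlying complex is $N$ itself, and $\kappa(\phi)=-\sum_iw^i\phi(w_i)$. This defines a DG functor to $\mathsf{Contra}$.

The action of $E_+$ on $|N|=N$ is natural in $N$. By the Yoneda lemma, it is given by restriction along a DG functor $\pi$. The counit $\cC GN\to N$ gives a natural map $\Phi GN\to\pi^*N$, and (1) follows from Theorem \ref{thm:contra}.

By construction, $\pi:E_+1_n=|\cC\Delta_n|\to Q_+1_n$ is the morphism of contramodules extending the inclusion of $\Delta_n=R1_n$. The recursion in Proposition \ref{prop:adj} gives
\[
\pi(f)=\pm\sum w^{i_k}\cdots w^{i_1}\,f[w_{i_1}|\cdots|w_{i_k}]\qquad\text{for }f\in\cC^k\Delta_n,
\]
where the sign depends only on $k$. By \eqref{eq:Eplus} and finite projectivity, $E_+\cong\Omega\otimes_BR$, and the formula says that $\pi=\pm p\otimes1$.

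Filter both sides by the middle arity $m$. On $E_+$, the part of the differential that comes from the action of $\overline C$ on $\Delta$ lowers $m$. On $Q_+(n,t)$ the cohomological degree is $t-m$, so the whole differential lowers $m$. This proves (2).

The functor $\Phi$ is an equivalence by Theorem \ref{thm:modules}. Since $\pi$ is the identity on objects, $\pi^*$ is an equivalence if and only if $\pi$ is a quasi-isomorphism. The proof has used only (Q1), (Q2) and the finite projectivity of $C$ over $B$, so it applies equally to $A\op$.
\end{proof}

\begin{thm}\label{thm:minus}
For any $\kk$ and any $\uppd$, the comparison $E_-\to Q_-$ is a quasi-isomorphism. The functors $\vk\otimes_{Q_-}-$ and $\Hom_A(\vk,-)$ preserve quasi-isomorphisms and induce inverse equivalences $\D(Q_-)\simeq\D(A)$.
\end{thm}

\begin{proof}
The complex $\BAR\,R(m,n)$ is a direct sum indexed by the injections $\mathbf m\to\mathbf n$, which $\sym_m$ permutes freely. Each summand is the complex of chains of subsets running from the image of the injection to $\mathbf n$. For $n>m$, this is the reduced chain complex of the barycentric subdivision of the boundary of an $(n-m-1)$-simplex, shifted by two. It is therefore homotopy equivalent to $\kk$, in homological degree $n-m$.

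It follows that, for $A\op$, the map $p$ is a homotopy equivalence of complexes of $B$-modules, and that $R^\perp$ is projective as a left $B$-module. So the maps in Proposition \ref{prop:pi}(2) are quasi-isomorphisms, and hence so is $\pi$. Thus $\Hom_{Q_-\op}(\vk,-)$ is a derived equivalence.

The right $Q_-$-module $1_n\vk=\bigoplus_{m\leq n}R(m,n)\otimes_{B_m}1_mQ_-$ is K-projective, as the filtration by $m$ shows. By Lemma \ref{lem:morita}, $\vk\otimes_{Q_-}-$ is a derived equivalence. Finally, $\vk1_n=A\otimes_BR^\perp1_n$ is a bounded complex of projective $A$-modules. So the right adjoint also preserves quasi-isomorphisms.
\end{proof}

\subsection{The Koszul property}
The complex $\mathsf N(t):=\BAR\,C(t,1)$ is the normalized simplicial bar complex of $\ppd$ in arity $t$. It consists of finitely generated projective $\kk$-modules in homological degrees $0,\dots,t-1$. We say that $\ppd$ is \emph{Koszul} if, for every $t\geq1$, the homology of $\mathsf N(t)$ is concentrated in degree $t-1$. The operadic bar complex is quasi-isomorphic to $\mathsf N(t)$ by \cite[\S4]{Fre}, so this is the usual notion \cite{GK,Fre}.

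The simplicial object that defines $\BAR\,C(t,m)$ is $k\mapsto\bigoplus_f\bigotimes_i\ppd^{\circ k}(f^{-1}(i))$, where $f$ runs over the surjections $\mathbf t\to\mathbf m$. Let $\mathsf N_f$ be the normalization of the summand indexed by $f$. Writing $*$ for the $\kk$-linear dual, we obtain
\begin{equation}\label{eq:EZ}
\Omega(m,t)\cong\bigoplus_{f\text{ ordered}}\mathsf N_f^*\otimes\kk\sym_m,
\qquad
\mathsf N_f\simeq\bigotimes_{i\in\mathbf m}\mathsf N(|f^{-1}(i)|).
\end{equation}
The second map is the Eilenberg--Zilber homotopy equivalence.

Over a ring, the concentration of the cohomology of a dual complex in one degree does not imply the same for the complex itself. The following depth argument shows that the tensor powers in \eqref{eq:EZ} close this gap.

\begin{lem}\label{lem:powers}
Let $L$ be a bounded complex of finitely generated projective $\kk$-modules in non-negative homological degrees. If the homology of $L^{\otimes j}$ is concentrated in degree zero for every $j\geq1$, then $H_0L$ is projective.
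\end{lem}

\begin{proof}
Since $H_0L$ is finitely presented, we may assume that $\kk$ is local and that $L$ is a non-zero minimal complex of free modules. Let $\ell$ be its top degree; we must show that $\ell=0$.

Let $x_1,\dots,x_g$ be the matrix entries of the differentials of $L$, and let $K$ be their Koszul complex. They lie in the maximal ideal, so $H_0K\neq0$. Let $h$ be maximal such that $H_hK\neq0$.

The complex $L^{\otimes j}\otimes K\simeq H_0(L^{\otimes j})\otimes K$ has no homology above degree $g$. Now consider its spectral sequence with $E^1_{a,b}=(L^{\otimes j})_a\otimes H_bK$. The differential $d^1$ vanishes, because the $x_i$ annihilate $H_*K$. Hence the corner term $L_\ell^{\otimes j}\otimes H_hK\neq0$ survives. So $j\ell+h\leq g$ for all $j$, and $\ell=0$.
\end{proof}

\begin{thm}\label{thm:plus}
Under Hypothesis \ref{hyp:Q}, the following are equivalent:
\begin{enumerate}
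\item $\ppd$ is Koszul;
\item $p:\Omega\to C^\perp$ is a quasi-isomorphism;
\item $\pi:E_+\to Q_+$ is a quasi-isomorphism;
\item the derived adjunction $\D(A)\rightleftarrows\D(Q_+)$ is an equivalence;
\item the composite derived adjunction $\D(Q_-)\rightleftarrows\D(Q_+)$ is an equivalence.
\end{enumerate}
In this case all four functors in \eqref{eq:adj} preserve quasi-isomorphisms.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). A complex of projectives in degrees $0,\dots,t-1$ that is exact below the top degree splits. So $\mathsf N(t)$ is homotopy equivalent to a finitely generated projective module in degree $t-1$. By \eqref{eq:EZ}, $p$ is a quasi-isomorphism, and moreover $C^\perp(m,t)$ is a projective right $B_m$-module.

(2)$\Rightarrow$(1). Put $L=\mathsf N(t)^*[t-1]$. Apply \eqref{eq:EZ} to an ordered surjection with $j$ fibres, each of size $t$. This shows that $L^{\otimes j}$ has homology only in degree zero. By Lemma \ref{lem:powers}, $L$ is homotopy equivalent to a projective module in degree zero. Dualizing gives (1).

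(2)$\Leftrightarrow$(3). By \eqref{eq:EZ}, $p(m,t)$ is induced from a map of complexes of $\kk$-modules, and $R(n,m)$ is free over $\kk$. So, if $p(m,t)$ is a quasi-isomorphism, then so is $p(m,t)\otimes_{B_m}R(n,m)$. Proposition \ref{prop:pi}(2) now gives (2)$\Rightarrow$(3). For the converse, fix $t$ and use descending induction on $n$, noting that the subquotient with $m=n$ is $p(n,t)$.

The equivalence (3)$\Leftrightarrow$(4) is Proposition \ref{prop:pi}, and (4)$\Leftrightarrow$(5) follows from Theorem \ref{thm:minus}.

Finally, when (1) holds, $1_tK^\vee=1_tC^\perp\otimes_BA$ is a bounded complex of projective right $A$-modules. So $K^\vee\otimes_A-$ preserves quasi-isomorphisms. The other three functors have already been treated.
\end{proof}

\begin{rem}
In the Koszul case, the units and counits of \eqref{eq:adj} are therefore quasi-isomorphisms for all DG modules. In any one arity, each of the four functors involves only finitely many arities and shifts of its argument. They thus preserve local boundedness, and restriction recovers \cite[Theorems 1--3]{Pow}. Moreover, $E_\pm\simeq Q_\pm$, so Theorem \ref{thm:dual} shows that $Q_-$ and $Q_+$ are Koszul dual.
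\end{rem}

\subsection{Other equivalences}
Powell's composite left adjoint sends $B1_n$ to $Q_+1_n$. Over a field, no other functor with this property can avoid the Koszul hypothesis.

\begin{thm}\label{thm:noequiv}
Let $\kk$ be a field and assume Hypothesis \ref{hyp:Q}. If some exact equivalence $\D(Q_-)\to\D(Q_+)$ sends $B1_n$ to $Q_+1_n$ for every $n$, then $\ppd$ is Koszul.
\end{thm}

\begin{proof}
We have $\vk\otimes_{Q_-}B1_n=\Delta_n$. So, for both $E=Q_+$ and $E=E_+$, there is an exact equivalence $\Theta:\D(A)\to\D(E)$ with $\Theta\Delta_n\cong E1_n$ for all $n$. For $Q_+$ this follows from the hypothesis and Theorem \ref{thm:minus}. For $E_+$, take $\Theta=\Phi$.

Consider the $A$-modules $I_m:=(1_m\nabla)^*$, which are concentrated in degree zero. By \eqref{eq:orth}, $\RHom_A(\Delta_n,I_m)\simeq B(n,m)^*$. This vanishes for $n\neq m$. For $n=m$ it is free of rank one over the endomorphism ring of $\Delta_m$, since $(\kk\sym_m)^*\cong\kk\sym_m$. By Remark \ref{rem:trivial}, $\Theta I_m\cong B1_m$. Hence
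\[
\Ext^i_E(B1_1,B1_t)\cong\Ext^i_A(I_1,I_t)=0\qquad\text{for }i<0 .
\]
By \eqref{eq:EZ}, each $E(n,s)$ is a bounded complex of projective right $B_n$-modules. So the reduced bar complex $\BAR\,E$ over $B$ computes $B\otimes^{\mathbf L}_EB$. Taking $\kk$-duals, we deduce that
\begin{equation}\label{eq:vanish}
H^i\big(\BAR\,E(1,t)\big)=0\qquad\text{for $i>0$ and }E\in\{E_+,Q_+\}.
\end{equation}

Suppose that $\ppd$ is not Koszul. Let $t$ be minimal such that $H_j\mathsf N(t)\neq0$ for some $j<t-1$. Then $j\geq3$, because $H_1$ and $H_2$ record the generators and relations of $\ppd$, which lie in arities $2$ and $3$.

By \eqref{eq:EZ}, $p$ is a quasi-isomorphism in weights less than $t-1$. By Proposition \ref{prop:pi}(2), the same holds for $\pi$, and the cone of $\pi(1,t)$ is quasi-isomorphic to that of $p(1,t)$. The terms of $\BAR\,E(1,t)$ of bar length at least two involve only weights less than $t-1$. Therefore
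\[
\mathrm{Cone}\big(\BAR\,E_+(1,t)\to\BAR\,Q_+(1,t)\big)\ \simeq\ \mathrm{Cone}\big(p(1,t)\big)[1]\ \simeq\ \big(\ker p(1,t)\big)[2].
\]
In degree $j-2\geq1$, the right hand side has cohomology $(H_j\mathsf N(t))^*\neq0$. By \eqref{eq:vanish}, the left hand side has no cohomology in positive degrees. This is a contradiction.
\end{proof}

\section{Quadratic duality between $Q_-$ and $Q_+$}

This section proves Theorem \ref{THM:strict}. We assume Hypothesis \ref{hyp:Q}, but not the Koszul property.

First recall the graded form of quadratic duality. Let $S$ be a DG category that is quadratic over $B$ for the weight grading, with $S_1$ and $S_2$ finitely generated projective left $B$-modules in each arity. Let $V'$ be the shifted left dual of the complex $S_1$. Its grading and differential are characterized by the requirement that the canonical element $\tau=\sum_av'_a\otimes v_a\in V'\otimes_BS_1$ be a cocycle of degree one. The \emph{quadratic dual} $S^\perp$ is the quotient of $T_B(V')$ by the smallest ideal that forces
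\[
\tau^2:=\sum_{a,b}(-1)^{|v'_a|}v'_av'_b\otimes v_bv_a
\]
to vanish in $S^\perp\otimes_BS_2$. Its weight two part is isomorphic to the left dual of $\ker(S_1\otimes_BS_1\to S_2)$. The \emph{dual Koszul complex} is $S^\perp\otimes_BS$, with differential
\begin{equation}\label{eq:tw}
x\otimes y\ \longmapsto\ dx\otimes y+(-1)^{|x|}\Big(x\otimes dy+\sum_axv'_a\otimes v_ay\Big).
\end{equation}

\begin{thm}\label{thm:strict}
The DG categories $Q_-$ and $Q_+$ are quadratic over $\kk\fb$, with generating complexes $W\oplus U^\vee$ and $W^\vee\oplus U$ respectively. There is an isomorphism of DG categories $(Q_-)^\perp\cong Q_+$, under which the dual Koszul complex is $K^\vee\otimes_A\vk$.
\end{thm}

\begin{proof}
By (Q1), $Q_+$ is generated by $W^\vee\oplus U$. Let $Q'$ be the quadratic category with the same generators and the same relations in weight two. It receives functors from the quadratic categories $C^\perp$ and $R$. In $Q_+$, the part of weight two and degree one is $W^\vee\cdot U$, so $U\cdot W^\vee\subset W^\vee\cdot U$ holds in $Q'$. Hence $C^\perp\otimes_BR\to Q'$ is surjective. Its composite with $Q'\to Q_+$ is bijective, so $Q'=Q_+$. The same argument applies to $Q_-$.

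By (Q2) and (Q3), $K^\vee\otimes_A\vk\cong Q_+\otimes_BQ_-$, with differential given by \eqref{eq:tw} for $\tau=e+\mathfrak e$. This element has degree one and exhibits $W^\vee\oplus U$ as the left dual of $W\oplus U^\vee$. The differential squares to zero. Applying this to $1\otimes1$ and separating weights gives $d\tau=0$ and $\tau^2=0$. We obtain a DG functor $(Q_-)^\perp\to Q_+$ that is the identity on generators, and hence is surjective.

Both sides are quadratic, so it suffices to prove injectivity in weight two. The relations of $Q_-$ split according to cohomological degree. In degrees $0$, $1$ and $2$ they are isomorphic respectively to
\[
\ker(W\otimes_BW\to C_2),\qquad U^\vee\otimes_BW,\qquad\Hom_{B\op}(R_2,B).
\]
Their left duals are $C^\perp_2$, $W^\vee\otimes_BU$ and $R_2$, whose sum is $(Q_+)_2$. So, in weight two and in each arity, our functor is a surjection between isomorphic finitely generated $\kk$-modules. Such a map is bijective.
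\end{proof}

\section{The case $\uppd=\ucom$, and other examples}

We close with three illustrations.

\begin{exam}
Let $\uppd=\ucom$ be the operad of unital commutative algebras. Then $A=\kk\fin$ is the linearization of the category of finite sets and all maps. The module $\Delta_n$ is spanned by the injections out of $\mathbf n$, and a composite that fails to be injective is set to zero. The commutative operad is Koszul over every commutative ring \cite{Fre}. Hence, over any $\kk$ and in particular over $\mathbb Z$,
\[
\D\big((\mathsf{gr}^G\kk\fin)^\perp\big)\ \simeq\ \D(\kk\fin)\ \simeq\ \D\big((\mathsf{gr}^F\kk\fin)^\perp\big).
\]
Moreover, $\Ext^*_{\kk\fin}(\Delta_t,\Delta_n)\cong H^*\big((\mathsf{gr}^F\kk\fin)^\perp(n,t)\big)$, compatibly with Yoneda products. In characteristic zero, \cite[Theorem 5]{Pow} identifies the complex on the right, up to regrading, with a Chevalley--Eilenberg complex of the Lie operad.
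\end{exam}

\begin{exam}
Let $\opd$ be a projective replacement of the operad of singular chains on the unital little $d$-discs operad, with coefficients in any ring $\kk$. Then $\opd(0)\simeq\opd(1)\simeq\kk$. Each $\opd(n)$ is perfect, since configuration spaces have the homotopy type of finite complexes. So all of Theorem \ref{THM:modules} applies, and no formality statement is needed.
\end{exam}

\begin{exam}
When (F$_+$) fails, changing the functor $\Phi$ need not help. Let $\kk$ be a field and $\uppd(0)=\uppd(1)=\kk$. Suppose that every $\uppd(n)$ has countable dimension and that $\uppd(2)$ is infinite-dimensional. Morphism spaces between perfect $A$-modules then have countable dimension. By \eqref{eq:Eplus}, $H^1E_+(1,2)$ is the cokernel of a map $\kk^2\to\uppd(2)^*$, so its dimension is uncountable. Thus there is no $\kk$-linear equivalence $\D(A)\simeq\D(E_+)$ at all, whereas Theorem \ref{THM:all} remains valid.
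\end{exam}

\end{document}
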